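# The Tits alternative for groups with multiple context-free word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finitely generated group whose word problem is a multiple context-free language is either virtually abelian or contains a non-abelian free group. In the second case, random words of length $n$ freely generate a free subgroup, except with probability exponentially small in $n$. Nothing is assumed about torsion, linearity or finite presentability. In particular, such a group is finite if it is periodic, and virtually abelian if it is amenable or satisfies a law. The proof shows that random words satisfy no nondegenerate equation of bounded length, and then compresses an arbitrary relation into such an equation by surgery on its derivation tree.

## 1. Introduction

Let $G$ be a group generated by a finite alphabet $\Sigma$, closed under formal inversion. The *word problem* of $G$ is the language of all words in $\Sigma^*$ representing $1$. It is regular exactly when $G$ is finite [1], and context-free exactly when $G$ is virtually free [11, 5].

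Multiple context-free languages [14] are generated by grammars whose nonterminals produce tuples of words. Call $G$ an *MCF group* if its word problem is such a language. This property does not depend on $\Sigma$, and it passes to finitely generated subgroups and to finite-index overgroups [6]. Salvati [13] proved that $\mathbb Z^2$ is MCF, Ho [8] extended this to $\mathbb Z^n$, and Kropholler–Spriano [10] proved closure under finite graphs of groups with finite edge groups.

Gilman–Kropholler–Schleimer [6] raised the problem of determining the MCF groups. Using semilinearity, they excluded virtually nilpotent groups that are not virtually abelian, finite-volume hyperbolic 3-manifold groups, and many right-angled Artin groups. Duncan–Elder–Frenkel–Lyu [4] gave a substitution lemma that reproves the case of $F_2\times F_2$; see [17] for a recent overview. These arguments start from explicit relations in the group. They do not answer the following two basic questions about the class as a whole.

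**Burnside problem for MCF groups.** *Is every periodic MCF group finite?*

**Tits alternative for MCF groups.** *Does every MCF group that is not virtually abelian contain a non-abelian free group?*

In the context-free case, both are answered by showing that an infinite group has more than one end. The example $\mathbb Z^2$ closes that route.

### 1.1 Results

Our main result answers both questions.

**Theorem 1.1.** *Every MCF group is either virtually abelian or contains a free subgroup of rank two.*

This classifies the MCF groups among all groups without free subgroups.

**Corollary 1.2.** *A finitely generated group with no non-abelian free subgroup is MCF if and only if it is virtually abelian. In particular, periodic MCF groups are finite, and MCF groups that are amenable or satisfy a nontrivial law are virtually abelian.*

For instance, no MCF group contains an infinite finitely generated periodic group, a group of intermediate growth, or a counterexample to the von Neumann–Day problem that is finitely generated.

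Theorem 1.1 is a combination of the following two statements.

**Theorem 1.3.** *An MCF group that is not virtually nilpotent is not amenable.*

**Theorem 1.4.** *Let $G=\langle\Sigma\rangle$ be a non-amenable MCF group and let $s\ge1$. There is $c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$, a uniformly random $s$-tuple of words of length $n$ is a basis of a free subgroup of $G$.*

Theorems 1.1 and 1.4 are analogues of the theorems of Tits [15] and Aoun [2] for linear groups. We use the grammar only through Lemma 2.2, whose exchange property is in the tradition of the interchange lemma [12] and the substitution lemma of [4]. Theorem 1.3 plays Kesten's criterion against Varopoulos's bound, as Bell–Mishna [3] do for cogrowth series. Section 5 exploits a phenomenon known from lower bounds for Brunnian words (Avvakumov and Fulek, on picture-hanging puzzles): if each letter occurs boundedly often in a nontrivial word, then boundedly many letters witness its nontriviality. We prove directly the version that we need.

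We do not obtain a classification of all MCF groups. Our results say nothing about groups that already satisfy the alternative, such as the surface groups and $F_2\times\mathbb Z$ asked about in [6], and they leave the following unanswered.

**Question 1.5.** Is every MCF group finitely presented? Is it virtually torsion-free?

Section 2 collects the tools and deduces Theorem 1.1 from Theorems 1.3 and 1.4. Section 3 proves Theorem 1.3. Section 4 treats equations of bounded length, and Section 5 uses them to prove Theorem 1.4.

## 2. Preliminaries

Throughout, $G=\langle\Sigma\rangle$ is an MCF group and $L$ is its word problem.

### 2.1 Grammars and pieces

A *multiple context-free grammar* has finitely many nonterminals, each of some positive dimension, and a start nonterminal of dimension one. It has finitely many rules
$$A(\sigma_1,\dots,\sigma_d)\leftarrow B_1(\mathbf x_1),\dots,B_e(\mathbf x_e)\qquad(e\ge0).$$
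Here $d$ is the dimension of $A$, each $\mathbf x_i$ is a tuple of variables, one for each component of $B_i$, and the $\sigma_j$ are words in $\Sigma$ and these variables. Each variable occurs at most once in $\sigma_1\cdots\sigma_d$, and we may assume that it occurs exactly once [14]. Fix such a grammar for $L$.

Let $T$ be a derivation tree of $w\in L$. Each letter of $w$ is written by a unique node. Each node $v$ produces a tuple of words, whose components sit in $w$ as disjoint, possibly empty, factors. Write $T_v$ for the subtree rooted at $v$.

**Definition 2.1.** A *piece* is a set of nodes of the form $T_v$, or $T_v\setminus T_{v'}$ with $v'$ a proper descendant of $v$. We call $v$ its *top*. Removing the components of $v'$ (if present) from those of $v$ leaves a sequence of possibly empty factors $w_1,\dots,w_m$, the *slots* of the piece. Thus
$$w=u_0w_1u_1\cdots w_mu_m, \tag{1}$$
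and the slots contain exactly the letters written by the piece. The *type* of the piece records the nonterminals at $v$ and $v'$, the order of the components of $v$ in $w$, and how the components of $v'$ are distributed and ordered among those of $v$.

**Lemma 2.2.** *There is an integer $k\ge2$ such that there are at most $k$ types, pieces have at most $k$ slots, nodes write at most $k$ letters, and the following hold.*

1. *Replacing pairwise disjoint pieces of $T$ by pieces of the same types, taken from any derivation trees, gives a derivation tree. Its word is obtained from $w$ by replacing the corresponding slots.*
2. *Mark some letters of $w$, and let $t\ge1$. A piece with at least $t$ marked letters contains a piece with between $t$ and $kt$ marked letters.*
3. *The complement in $T$ of $R$ disjoint sets, each a piece or a single node, is a disjoint union of at most $R$ nodes and at most $k(R+1)$ pieces.*
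4. *For each type there are words $c_0,\dots,c_m,d_1,\dots,d_m$, of total length at most $k$, such that every factorization (1) of that type satisfies*
$$c_0w_1c_1\cdots w_mc_m\in L,\qquad u_0d_1u_1\cdots d_mu_m\in L.$$
5. *Given a piece and some of its slots, of total length $\ell$, there is a piece of the same type with the same words in those slots and $O(\ell+1)$ letters in all.*

*Proof.* Let $\delta$ bound both the number of children of a node and the number of letters it writes. We take $k$ large in terms of the grammar.

(1) The nonterminals match, so the result is a derivation tree. Equality of types means that the new slots occupy the places of the old ones.

(2) Take a minimal subpiece with at least $t$ marks. Deleting its top leaves at most $\delta$ pieces, each with fewer than $t$ marks. So it has at most $2\delta t$ marks.

(3) Call a node *branching* if the subtrees of two of its children each contain the top of one of the given sets. There are at most $R$ branching nodes. Delete them from the complement, and let $Q$ be a remaining connected component. A node outside $Q$ with parent in $Q$ is branching or is the top of a given set. If there were two such nodes, their least common ancestor would be a branching node in $Q$. Hence there is at most one, and $Q$ is a piece. There are at most $2\delta R+1$ components.

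(4) Fix one factorization $c_0d_1c_1\cdots d_mc_m$ of each type, and apply (1) in both directions.

(5) Apply (3) to the nodes writing letters of the given slots, together with $T\setminus T_v$ and $T_{v'}$ when present. This divides the piece into $O(\ell+1)$ nodes and subpieces, and the subpieces have no letter in the given slots. Replace each subpiece by a shortest piece with the same type and the same set of empty slots. These replacements have bounded length and do not alter the given slots. ∎

### 2.2 Random words

Let $p_n$ be the probability that a uniformly random word of length $n$ lies in $L$. We use the following known results.

**Theorem 2.3.**

1. (Kesten [9].) *If $G$ is amenable, then $p_{2n}^{1/n}\to1$. If it is not, there is $\rho<1$ such that a uniformly random word of length $n$ takes any given value in $G$ with probability at most $\rho^n$.*
2. (Varopoulos, with Gromov's theorem [7, 16].) *If $G$ is not virtually nilpotent, then $n^dp_n\to0$ for every $d$.*
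3. (Gilman–Kropholler–Schleimer [6].) *A finitely generated virtually nilpotent group is MCF if and only if it is virtually abelian.*

In Sections 4 and 5, $G$ is non-amenable and all objects depend on a parameter $n$ ranging over an infinite set of positive integers. We may pass to an infinite subset, and implied constants do not depend on $n$. Equations between words are understood in $G$.

A probability is *negligible* if it is at most $e^{-cn}$ for some $c>0$ and all large $n$. It is *noticeable* if it is $e^{-o(n)}$. A probability that is not negligible is noticeable along a subsequence.

A *generic word* is a uniformly random word of a prescribed length $\Theta(n)$. A *coefficient* is a random word of length $O(n)$, with any distribution. A random word $\xi$ is *spread* if $\max_{g\in G}\mathbb P(\xi=g)$ is negligible.

**Lemma 2.4.** *Suppose that $G$ is not amenable.*

1. *Generic words are spread, and their inverses are generic.*
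2. *If $\xi$ is spread and $(u,v)$ is independent of $\xi$, then $u\xi v$ is spread.*
3. *A spread word remains spread after conditioning on a noticeable event.*
4. (Resampling.) *Let $X,Y$ be independent, and let $E(X,Y)$ be a noticeable event. Let $Y_1,\dots,Y_N$ be copies of $Y$, independent of each other and of $X$, with $N$ fixed. Then all the events $E(X,Y_i)$ hold simultaneously with noticeable probability.*

*Proof.* Item (1) follows from Theorem 2.3(1), item (2) from conditioning on $(u,v)$, and (3) from the definitions. For (4), Jensen's inequality gives $\mathbb E\big[\mathbb P(E\mid X)^N\big]\ge\mathbb P(E)^N$. ∎

### 2.3 Proof of the main result

*Proof of Theorem 1.1 and Corollary 1.2.* Suppose that the MCF group $G$ is not virtually abelian. By Theorem 2.3(3) it is not virtually nilpotent, so by Theorem 1.3 it is not amenable. Theorem 1.4 with $s=2$ provides a free subgroup of rank two.

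For the corollary, finitely generated virtually abelian groups are MCF. Groups that are periodic, amenable or satisfy a nontrivial law have no non-abelian free subgroup. Finally, a finitely generated periodic virtually abelian group is finite. ∎

## 3. The amenable case

*Proof of Theorem 1.3.* Add to $\Sigma$ a pair of mutually inverse letters representing $1$. Then the number $a_n=|\Sigma|^np_n$ of words of length $n$ in $L$ is nondecreasing.

Let $w\in L$ have length $n\ge2k$. By Lemma 2.2(2), it has a piece with $\ell$ letters, where $n/2k\le\ell\le n/2$. We can recover $w$ from the type, the lengths of the factors in (1), and the two words of Lemma 2.2(4). These two words have lengths at most $\ell+k$ and $n-\ell+k$. Therefore
$$a_n\le k(n+1)^{2k}\max_{n/2k\le\ell\le n/2}a_{\ell+k}\,a_{n-\ell+k}.$$

Put $q_N=p_{N+2k}$. For every large $N$ we obtain $i,j\ge N/4k$ with $i+j=N$ and $q_N\le CN^{2k}q_iq_j$, where $C$ is constant. Hence $f(N)=N^{2k+1}q_N$ satisfies
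$$f(N)\le C(4k)^{4k+2}N^{-1}f(i)f(j)\le f(i)f(j)$$
for all $N$ beyond some $N_0$.

Since $G$ is not virtually nilpotent, $f(N)\to0$ by Theorem 2.3(2). Choose $N_1\ge N_0$ such that $f(N)\le1/2$ whenever $N\ge N_1/4k$. Then $f(N)\le2^{-N/N_1}$ for all $N\ge N_1/4k$. This is clear for $N\le N_1$, and follows by induction for larger $N$. So $p_n$ decays exponentially, and $G$ is not amenable by Theorem 2.3(1). ∎

## 4. Equations of bounded length

From now on $G$ is not amenable. In an expression
$$g_0\,y^{\epsilon_1}g_1\cdots y^{\epsilon_r}g_r\qquad(\epsilon_i=\pm1), \tag{2}$$
call $g_i$ a *turning coefficient* if $0<i<r$ and $\epsilon_i\ne\epsilon_{i+1}$.

**Theorem 4.1.** *Fix $r\ge1$ and the signs $\epsilon_i$. Let $y$ be a generic word, and let $g_0,\dots,g_r$ be coefficients, jointly independent of $y$. If all turning coefficients are spread, then (2) is spread.*

It suffices to show that (2) equals $1$ with negligible probability, because the inverse of its most likely value can be absorbed into $g_0$.

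### 4.1 Preparation

**Lemma 4.2.** *Two independent spread coefficients $a,b$ commute with negligible probability.*

*Proof.* Suppose that they commute with noticeable probability. We may assume that both are nonempty words. Put $t=4k^2+1$ and fix $N$ with $N^2\ge(k+1)t$.

For $1\le i<N$ and $1\le j\le N$, take independent words $v_{i,j}$, distributed as $a$ for odd $i$ and as $b$ for even $i$. Resampling twice shows that, with noticeable probability, all copies of $a$ commute with all copies of $b$. Assume this, and let $v_{0,j}$ and $v_{N,j}$ be empty.

For $1\le i,j\le N$, call $v_{i-1,j}^{-1}v_{i,j}$ the *cell* in row $i$ and column $j$. Form the word $w$ by reading the rows in order, with $j$ increasing in odd rows and decreasing in even rows. Let $V_i$ be the product of the $v_{i,j}$ in the order used for row $i$. Row $i$ then represents $V_{i-1}^{-1}V_i$, so $w\in L$.

Mark the first letter of each cell, and take a piece with between $t$ and $kt$ marks. More than $4k^2$ marks lie inside the piece, and more than $4k^2$ lie outside. Call a row or cell *cut* if an endpoint of a slot lies strictly inside it, and call a column cut if one of its cells is cut. At most $2k<N$ rows and $2k$ columns are cut. Each uncut row or cell lies wholly inside or wholly outside the piece.

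Some uncut column has cells on both sides. Otherwise, since every row meets every column, all cells in an uncut row or an uncut column would lie on one common side. This would leave at most $4k^2$ marks for the other side.

Consequently, for some word $v=v_{i,j}$ in an uncut column, one of its two occurrences is wholly inside the piece and the other is wholly outside. Record the type, the pair $(i,j)$, and each slot endpoint as a cell together with an offset from the start of that cell. There are polynomially many records, and all offsets in column $j$ are zero. For a fixed record, the first relation of Lemma 2.2(4) reads $uv^{\pm1}u'=1$, where $u,u'$ depend only on the other words. This has negligible probability. Summing over the records gives a contradiction. ∎

**Lemma 4.3.** *Theorem 4.1 holds for $r\le2$.*

*Proof.* The case $r=1$ is Lemma 2.4(1,2). For $r=2$ we may assume $\epsilon_1=1$.

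Suppose that $ygy^{-1}=h$ with noticeable probability, where $(g,h)$ is independent of $y$ and $g$ is spread. Resample $y$ to get $\tilde y$. Then the independent spread words $\tilde y^{-1}y$ and $g$ commute with noticeable probability, contrary to Lemma 4.2.

Suppose instead that $ygy=h$ with noticeable probability. Split $y=y_1y_2$ into halves and resample $y_2$. With noticeable probability $y_2gy_1y_2=\tilde y_2gy_1\tilde y_2$, that is,
$$y_1^{-1}\big(g^{-1}\tilde y_2^{-1}y_2\,g\big)y_1=\tilde y_2y_2^{-1}.$$
The bracket is spread, so this contradicts the previous case. ∎

The next lemma says that a likely relation survives changing a long segment in just a few of its occurrences.

**Lemma 4.4.** *Let $x$ be a generic word, and let $\omega$ be a random variable independent of $x$. Fix $q\ge1$, and let $h_0,\dots,h_q$ be coefficients depending only on $\omega$. Let $E(x,\omega)$ be a noticeable event on which*
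$$h_0x^{\eta_1}h_1\cdots x^{\eta_q}h_q=1\qquad(\eta_i=\pm1).$$
*Along a subsequence, there are a factorization $x=\alpha z\beta$ at prescribed positions, with $z$ generic, and a set $S\subseteq\{1,\dots,q\}$, with $1\le|S|\le2k$, having the following property.*

*Let $z'$ be an independent copy of $z$, and put $x'=\alpha z'\beta$. With noticeable probability, $E(x,\omega)$ and $E(x',\omega)$ both hold, and the relation remains true when $x$ is replaced by $x'$ in the occurrences indexed by $S$.*

*Proof.* Let $\ell=|x|$. For each outcome in $E$, mark the letters of the $q$ occurrences of $x^{\pm1}$, and choose a piece with between $\ell/k$ and $\ell$ marks. Each slot meets at most two occurrences.

The slot endpoints that fall in these occurrences determine at most $2k$ positions in $x$, which divide $x$ into at most $2k+1$ segments. Each copy of a segment lies wholly in a slot or wholly outside the piece. Some segment $z$ with a copy in the piece therefore has length at least $\ell/(2k^2(2k+1))$. Let $S$ index the occurrences whose copy of $z$ lies in the piece.

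Record the type, the positions of the slots in the word, the position of $z$ in $x$, and $S$. There are polynomially many records, so some record occurs with noticeable probability. Pass to a subsequence on which its set $S$ is constant, and resample $z$. With noticeable probability, both $(x,\omega)$ and $(x',\omega)$ lie in $E$ and have this record. The two words then differ only in the copies of $z$. Exchanging their pieces, by Lemma 2.2(1), gives the required relation. ∎

### 4.2 Proof of Theorem 4.1

Let $r\ge3$, and assume the theorem for fewer than $r$ occurrences. Suppose that the event $E$ that (2) equals $1$ has noticeable probability $p$. Inverting $y$ if necessary and conjugating, we may assume that $\epsilon_1=1$ and $g_0$ is empty.

**Step 1: if $\epsilon_r=-1$, we may assume that $g_r$ is spread.**

Split $y=y_1y_2$ into halves and put $h=y_1^{-1}g_ry_1$. The equation becomes
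$$y_2\,g_1y^{\epsilon_2}\cdots y^{\epsilon_{r-1}}g_{r-1}\,y_2^{-1}h=1. \tag{3}$$
Replacing $h$ by a deterministic value $h_0$ gives an equation with $r-2\ge1$ occurrences of $y_1$. Its turning coefficients are spread by Lemma 2.4(2). By induction, $\max_{h_0}\mathbb P(E,\ h=h_0)$ is negligible.

Let $F$ be the event that $\mathbb P(E\mid g_1,\dots,g_r,y_1)\ge p/2$. Then
$$\mathbb P(F)\ge p/2,\qquad \mathbb P(F,\ h=h_0)\le(2/p)\,\mathbb P(E,\ h=h_0).$$
So $h$ is spread after conditioning on $F$. Under this conditioning, $y_2$ is still generic and independent of $(g_1,\dots,g_r,y_1)$. Moreover (3), read as an equation with $r$ occurrences of $y_2$, holds with probability at least $p/2$. Its turning coefficients are spread by Lemma 2.4(2,3). We replace the original equation by this one.

**Step 2: chaining copies of the equation.**

Split $y=axb$ into thirds, and define
$$\Phi(\xi_2,\dots,\xi_r;a,b)=\Big(b\,g_1(a\xi_2b)^{\epsilon_2}g_2\cdots(a\xi_rb)^{\epsilon_r}g_r\,a\Big)^{-1}.$$
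The equation says that $x=\Phi(x,\dots,x;a,b)$. Take $N=2k$ independent copies $(a_j,b_j)$ of $(a,b)$. By resampling, the event
$$E':\qquad x=\Phi(x,\dots,x;a_j,b_j)\quad\text{for all }j$$
is noticeable. Define words
$$X_0=x,\qquad X_j=\Phi(X_{j-1},x,\dots,x;a_j,b_j).$$
On $E'$ we have $X_Nx^{-1}=1$. This word has $N(r-2)+2>2k$ occurrences of $x^{\pm1}$.

Apply Lemma 4.4 to obtain $x=\alpha z\beta$, $x'=\alpha z'\beta$, and a nonempty proper set $S$ of occurrences. Write $X_j^\circ$ and $x^\circ$ for the words obtained from $X_j$ and the final $x$ by substituting $x'$ in these occurrences. With noticeable probability, $E'$ holds for both $x$ and $x'$, and $X_N^\circ=x^\circ$. On this event, any $X_j^\circ$ that involves only one of $x,x'$ is equal to that word in $G$.

If $X_N^\circ$ involves only one of them, then $x^\circ$ is the other. This forces $z=z'$, which has negligible probability.

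Otherwise, let $j$ be least such that $X_j^\circ$ involves both. On our event,
$$X_j^\circ=\Phi(\xi_2,\dots,\xi_r;a_j,b_j),$$
where each $\xi_i$ is $x$ or $x'$, both occur, and the pattern depends only on $S$. The word $X_j^\circ$ appears exactly once in $X_N^\circ$. Solving $X_N^\circ=x^\circ$ for it therefore expresses its value without using $(a_j,b_j)$. Resampling this pair, we find that
$$\Phi(\xi_2,\dots,\xi_r;a,b)=\Phi(\xi_2,\dots,\xi_r;\tilde a,\tilde b) \tag{4}$$
with noticeable probability. Here $a,b,\tilde a,\tilde b,\alpha,\beta,z,z'$ and the tuple $(g_i)$ are mutually independent.

**Step 3: equation (4) has negligible probability.**

By symmetry, assume that $x$ occurs $m$ times among the $\xi_i$, where $1\le m\le(r-1)/2$. Displaying the occurrences of $z$, write
$$\Phi(\xi_2,\dots,\xi_r;a,b)^{-1}=A_0z^{\eta_1}A_1\cdots z^{\eta_m}A_m.$$
Define $\tilde A_i$ in the same way from $\tilde a,\tilde b$. All these coefficients are jointly independent of $z$.

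*Every turning coefficient $A_i$, and hence also $\tilde A_i$, is spread.* If the two neighbouring occurrences of $z$ come from consecutive words $\xi_l,\xi_{l+1}$, then $A_i$ is a conjugate of the spread word $g_l$ by a word independent of it. Otherwise, $A_i$ is an expression with between $1$ and $r-3$ occurrences of $z'$. Its own turning coefficients have the form just described, so it is spread by induction.

*One of $\tilde A_0^{-1}A_0$ and $A_m\tilde A_m^{-1}$ is spread.* Let $l$ be the first index with $\xi_l=x$.

If $l<r$, then
$$A_0=b\,g_1(ax'b)^{\epsilon_2}g_2\cdots(ax'b)^{\epsilon_{l-1}}g_{l-1}\,\theta,$$
where $\theta=a\alpha$ if $\epsilon_l=1$, and $\theta=b^{-1}\beta^{-1}$ if $\epsilon_l=-1$. This has between $1$ and $l$ occurrences of $b$. Its turning coefficients are of the form $g_i$ or $(ax')^{-1}g_i(ax')$ with $\epsilon_i\ne\epsilon_{i+1}$, so they are spread. As $\tilde A_0$ does not involve $b$, induction shows that $\tilde A_0^{-1}A_0$ is spread.

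If $l=r$, then $m=1$. We have $A_1=\beta b\,g_r\,a$ if $\epsilon_r=1$, and $A_1=\alpha^{-1}a^{-1}g_r\,a$ if $\epsilon_r=-1$. In the second case $g_r$ is spread by Step 1. Lemma 4.3, applied to the generic word $a$, shows that $A_1\tilde A_1^{-1}$ is spread.

Finally, (4) can be written in either of the forms
$$\tilde A_m^{-1}z^{-\eta_m}\cdots z^{-\eta_1}\big(\tilde A_0^{-1}A_0\big)z^{\eta_1}\cdots z^{\eta_m}A_m=1,$$
$$A_0z^{\eta_1}\cdots z^{\eta_m}\big(A_m\tilde A_m^{-1}\big)z^{-\eta_m}\cdots z^{-\eta_1}\tilde A_0^{-1}=1.$$
Each has $2m<r$ occurrences of $z$, and in one of them all turning coefficients are spread. By induction, (4) has negligible probability. This contradiction proves Theorem 4.1. ∎

## 5. Relations of arbitrary length

A relation among random words may be far too long for Theorem 4.1 to apply. We shall keep boundedly many pieces of its derivation tree, put an independent random segment in each, and shorten everything else.

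Fix $s\ge1$, and set
$$R=k^{k^2},\qquad t=\frac{n}{4kR}.$$
We take $n$ large, so that $t\ge1$. Write $\mathbf x=(x_1,\dots,x_s)$ for a tuple of words of length $n$.

### 5.1 Preparation

A *description* $D$ consists of:

- a type, together with a set of its slots, called *inner* (the others are *outer*);
- for each inner slot, a freely reduced word of length two in the symbols $x_i^{\pm1}$, and a possibly empty interval of positions in $\{1,\dots,2n\}$.

We require the total length of these intervals to lie between $t$ and $kt$. For each $\mathbf x$, the description thus prescribes a word for every inner slot. The number $\Delta$ of descriptions is polynomial in $n$.

The interval endpoints cut the words $x_i$ into at most $2k+s$ segments. Each prescribed word is a concatenation of segments and their inverses. It uses each segment at most once, because its length is at most $n$ and the two-symbol word is reduced.

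Fix a longest segment $z_D$ among those used. Its length is at least $t/(k(2k+s))$, which is $\Theta(n)$. Its appearances in the inner slots are called the *copies* of $D$. There are between $1$ and $k$ copies, each with a sign.

We say that $\mathbf x$ *realizes* $D$ if some piece of some derivation tree has the given type and the prescribed inner slots. By Lemma 2.2(5), such a piece can be chosen with $O(n)$ letters.

For $\kappa>0$, call $\mathbf x$ *$\kappa$-typical* if the following holds for every $D$ that it realizes: after replacing $z_D$ by a uniformly random word of the same length, the tuple still realizes $D$ with probability at least $\kappa$.

**Lemma 5.1.** *A uniformly random tuple fails to be $\kappa$-typical with probability at most $\Delta\kappa$.*

*Proof.* Fix $D$ and condition on the letters outside $z_D$. If the conditional probability of realizing $D$ is at least $\kappa$, the requirement for $D$ holds. Otherwise, it fails with conditional probability less than $\kappa$. Sum over $D$. ∎

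### 5.2 Choosing the pieces

Fix $\mathbf x$ and a nonempty freely reduced word $W$ such that $w=W(\mathbf x)$ lies in $L$. Here $w$ is the literal concatenation, without cancellation. Fix a derivation tree of $w$.

We construct a rooted tree of intervals of positions in $w$, called *windows*, and assign a piece to each window. The root window is all of $w$, and initially it is the only *current* window. A piece is *available* if it is disjoint from all pieces chosen so far.

Every window other than the root will be flanked on both sides by letters of a chosen piece. It follows that:

> (∗) Each nonempty slot of an available piece is contained in, or disjoint from, each window constructed so far.

The construction proceeds in rounds. Let $M_\ell$ be the union of the current windows at the start of round $\ell$. A *candidate* in this round is an available piece with between $t$ and $kt$ letters in $M_\ell$.

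Declare a slot of a candidate to be inner if it is empty or contained in $M_\ell$. By (∗), the outer slots are disjoint from $M_\ell$. Each inner slot lies within one or two consecutive symbols of $W$. Its position in $w$ thus gives the candidate a description realized by $\mathbf x$. (For a slot within a single symbol $\xi$, use the word $\xi\xi$.) The copies of this description are intervals in $M_\ell$, which we call the copies of the candidate.

As long as some current window $J$ contains a copy of some candidate, do the following.

1. Take the candidates with the largest number of copies in $J$. Among them, choose one for which the smallest interval containing these copies is shortest. Assign it to $J$.
2. Replace $J$, as a current window, by its *children*. These are the gaps between consecutive copies in $J$ that have opposite signs.

The round ends when no current window contains a copy of a candidate.

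Every window has at least $n$ letters. Indeed, copies of opposite signs lie in symbols $x_i$ and $x_i^{-1}$ of $W$, and these symbols are not adjacent because $W$ is reduced.

**Lemma 5.2.** *After $k$ rounds there are no current windows, and at most $R$ pieces have been chosen.*

*Proof.* Suppose that the piece assigned to $J$ has $m$ copies in $J$. For the rest of that round, every candidate has fewer than $m$ copies in each child of $J$. Otherwise it would have beaten the chosen piece, either in number of copies or in the length of the interval containing them.

Hence at most $k$ windows along any branch receive a piece in a single round. Each window has fewer than $k$ children, so at most $k^{k^2}=R$ pieces are chosen in the first $k$ rounds.

Suppose that $M_{k+1}$ is nonempty. Then it has at least $n$ letters. Since $M_1\supseteq M_2\supseteq\cdots$, each chosen piece has at most $kt$ letters in $M_{k+1}$. By Lemma 2.2(3), the rest of the tree consists of at most $R$ nodes and $k(R+1)$ pieces. For large $n$,
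$$Rkt+Rk+k(R+1)t\le\tfrac34n+Rk<n.$$
So one of these remaining pieces, say $P$, has at least $t$ letters in $M_{k+1}$. It is still available.

Let $1\le\ell\le k$. Then $P$ has at least $t$ letters in $M_\ell$. By Lemma 2.2(2), it contains a piece that was a candidate at the end of round $\ell$. The copies of that candidate lie in $M_\ell$. They are disjoint from $M_{\ell+1}$, by (∗) and the rule for ending the round.

Thus $P$ has letters in each of the $k+1$ sets
$$M_1\setminus M_2,\ \ \dots,\ \ M_k\setminus M_{k+1},\ \ M_{k+1}.$$
By (∗), no slot of $P$ meets two of them. This is impossible, since $P$ has at most $k$ slots. ∎

### 5.3 Proof of Theorem 1.4

Let $p$ be the probability that a uniformly random tuple $\mathbf x$ is not a basis of a free subgroup. Suppose that $p$ is not negligible, and pass to a subsequence on which it is noticeable. Then $\kappa=p/(2\Delta)$ is noticeable too.

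By Lemma 5.1, for each $n$ there is a $\kappa$-typical tuple $\mathbf x$ satisfying a nonempty reduced relation $W$. Fix both, and carry out the construction of Section 5.2. By Lemma 5.2, every window receives a piece. Passing to a further subsequence, we may assume that the shape of the tree of windows and the signs of the copies in each window do not depend on $n$.

For each chosen piece $P$, with description $D$, take an independent generic word $z_P$ of length $|z_D|$. Build a random word $\hat w$ from $w$ as follows.

- In the inner slots of $P$, replace each copy by $z_P^{\pm1}$, according to its sign.
- If $\mathbf x$, with $z_D$ replaced by $z_P$, realizes $D$, fix a realizing piece with $O(n)$ letters and use its outer slots in place of those of $P$. Otherwise, make the outer slots of $P$ empty.
- Decompose the complement of the chosen pieces by Lemma 2.2(3), and replace each piece in this decomposition by a shortest piece of the same type.

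The word $\hat w$ has length $O(n)$. With probability at least $\kappa^R$, all the modified tuples realize their descriptions. In that case $\hat w\in L$ by Lemma 2.2(1). Hence $\hat w=1$ with noticeable probability.

These replacements preserve the order of all slots and of all copies of the chosen pieces. So each window $J$ corresponds to a factor $\hat J$ of $\hat w$, delimited by the same two copies; the root corresponds to $\hat w$ itself. We show, by induction from the leaves, that every $\hat J$ is spread.

Let $P$ be the piece assigned to $J$, say in round $\ell$. Its outer slots lie outside $M_\ell\supseteq J$, so their replacements lie outside $\hat J$. Therefore $\hat J$ depends on $z_P$ only through the copies of $P$, and
$$\hat J=g_0z_P^{\epsilon_1}g_1\cdots z_P^{\epsilon_r}g_r\qquad(1\le r\le k),$$
where the coefficients are functions of the other words $z_{P'}$. The turning coefficients are exactly the words $\hat J'$, where $J'$ runs over the children of $J$. They are spread by induction, and for a leaf there are none. By Theorem 4.1, $\hat J$ is spread.

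In particular $\hat w$ is spread, although it equals $1$ with noticeable probability. This contradiction shows that $p$ is negligible, and proves Theorem 1.4. ∎
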